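\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Vb}{\mathbf V}
\newcommand{\Wb}{\mathbf W}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Eb}{\mathbf E}
\newcommand{\qb}{\mathbf q}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\ub}{\mathbf u}
\newcommand{\nb}{\mathbf n}
\newcommand{\pb}{\mathbf p}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\eb}{\mathbf e}
\newcommand{\lb}{\boldsymbol\ell}
\newcommand{\Pib}{\boldsymbol\Pi}
\newcommand{\eps}{\varepsilon}
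\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Langevin dynamics in a background flow]{A Short Derivation of Langevin Dynamics\\ in a Linear Background Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dobson, Legoll, Leli\`evre and Stoltz
that a large particle, colliding with light atoms carried by a linear
incompressible flow, follows a nonequilibrium Langevin dynamics in the limit of
small atom mass. The Mecke formula gives the exact rate of first collisions, a
virial inequality bounds the recollisions, and the martingale central limit
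theorem gives the limit. No Markov approximation or coupling is needed. Rotating
flows bring scattered atoms back after one period, an effect missed by the
original argument. For these flows we prove the theorem in full in three
dimensions. In two dimensions we prove it for times shorter than the period, and
we show that it is false without a restriction on the time.
\end{abstract}

\maketitle

\section{Introduction}

Molecular simulations of a fluid under shear or elongation require equations of
motion that maintain both a prescribed mean flow and a prescribed
temperature~\cite{evan07}. One such system is the \emph{nonequilibrium Langevin
dynamics}
\begin{equation}\label{neld}
\begin{split}
d\Qb &= \Vb\,dt,\\
M\,d\Vb &= -\gamma(\Vb-A\Qb)\,dt+\sigma\,d\Wb ,
\end{split}
\end{equation}
for a particle of mass $M$, position $\Qb$ and velocity $\Vb$ in the flow
$\qb\mapsto A\qb$, driven by a standard Brownian motion $\Wb$. Dobson, Legoll,
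Leli\`evre and Stoltz (DLLS)~\cite{dlls} obtained~\eqref{neld} as the limit of a
mechanical model, in which a ball collides elastically with an ideal gas of
atoms of mass $m\to0$. The aim of this paper is a simpler proof of their result.

Derivations of this kind go back to Holley~\cite{holl71} in one dimension.
D\"urr, Goldstein and Lebowitz (DGL) treated a ball~\cite{dgl81} and a convex
body~\cite{dgl83} in a bath at rest. Later work has considered a
half-space~\cite{cald89}, smooth potentials~\cite{kusu10}, interacting
atoms~\cite{bgs18} and a mean field scaling~\cite{bodi26}. For a bath with a
background flow, the only previous proof known to us is that of DLLS, which is
modeled on~\cite{dgl81}. It separates fast from slow collisions by an
$m$-dependent threshold, builds a Markov jump process from the fast ones, and
proves that its generator converges. It then couples this process to the
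mechanical one over successive short time intervals, and controls the slow
collisions by a geometric case analysis.

We work with the mechanical process itself and rely on two observations. First,
an atom has no influence on the particle before it touches it. The Mecke formula
therefore gives the exact compensator of the process of first collisions.
Second, the virial $(\Qb-\qb)\cdot(\vb-A\qb)$ of an atom with position $\qb$ and
velocity $\vb$ can increase only at a bounded rate, while at each collision it
drops in proportion to the momentum exchanged. An atom that collides more than
once therefore delivers a total momentum $O(m)$, and there are only
$O(m^{-1/2})$ such atoms. What remains is a linear equation driven by a
martingale with small jumps.

The second observation requires that an atom which has left the particle is not
carried back to it. This fails when $A$ has eigenvalues $\pm i\omega\neq0$ and
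the final time reaches $2\pi/\omega$. In three dimensions the returning atoms
exert no net force, and the theorem survives. In two dimensions, \emph{the
theorem as stated in~\cite{dlls} is false for every such $A$}. We prove it for
all other flows, and for these flows at times shorter than the period.

Section~\ref{sec:model} describes the model and states the results. The
convergence proof is Appendix~\ref{app:main}, and Appendix~\ref{app:wellposed}
shows that the motion is well defined with high probability. These two
appendices give a complete proof whenever the flow does not bring atoms back,
which includes all shear and elongational flows. Appendices~\ref{app:three}
and~\ref{app:two} deal with returning atoms in three and in two dimensions.
Statement numbers in~\cite{dlls} refer to the arXiv version.

\section{Model and convergence results}\label{sec:model}

\subsection{Heat bath with a background flow}

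Let $d\in\{2,3\}$, let $A$ be a $d\times d$ matrix with $\tr A=0$, and put
$\eps=m^{1/2}$. An atom is a point of mass $m$ with position $\qb$ and velocity
$\vb$. Its relative velocity and its scaled relative velocity are
\[
\wb=\vb-A\qb,\qquad \ub=\eps\wb .
\]
The initial states of the atoms form a Poisson field with intensity
\begin{equation}\label{mu}
d\mu=\lambda\eps^{-1}f(\ub)\,d\qb\,d\ub ,
\end{equation}
where $\lambda>0$ and $f$ is a rotationally invariant probability density. We
write
\[
\Phi_i=\frac12\int_{\RR^d}|u_1|^if(\ub)\,d\ub .
\]
The particle is a closed ball of radius $R$ and mass $M$. Its initial state
$(\Qb(0),\Vb(0))$ does not depend on $m$, and the atoms that it covers at time
zero are deleted.

Between collisions the particle has constant velocity and the atoms obey
$\dot\qb=\vb$, $\dot\vb=A\vb$. Thus $\wb$ is constant, and an atom follows a
\emph{free trajectory}
\begin{equation}\label{free}
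\qb(s+t)=e^{tA}\qb(s)+\Lambda_t\wb,\qquad \Lambda_t=\int_0^te^{rA}\,dr .
\end{equation}
When an atom touches the particle at $\qb=\Qb-R\nb$, with $\nb\in\SSph^{d-1}$,
we set
\begin{equation}\label{ac}
a=(\Vb-A\qb)\cdot\nb,\qquad c=(\vb-\Vb)\cdot\nb=\wb\cdot\nb-a,\qquad
\kappa=\frac{2M}{M+m}.
\end{equation}
If $c>0$, an elastic collision transfers the momentum $\pb$ to the particle:
\begin{equation}\label{coll}
\pb=m\kappa c\,\nb,\qquad M\Vb'=M\Vb+\pb,\qquad \wb'=\wb-\kappa c\,\nb .
\end{equation}
The resulting right-continuous path $(\Qb_m,\Vb_m)$ is the \emph{mechanical
process} of~\cite{dlls}.

The motion \emph{breaks down} if an atom touches the particle with $c=0$, if two
atoms touch it at once, or if collisions accumulate. A path that breaks down or
becomes unbounded by the final time $T$ is assigned an isolated cemetery value.
Convergence in law then includes the assertion that this event has vanishing
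probability.

\subsection{Convergence results}

The coefficients of the limiting dynamics are
\begin{equation}\label{coeff}
\gamma=\frac{4\lambda R^{d-1}S_{d-1}}{d}\,\Phi_1,\qquad
\sigma^2=\frac{4\lambda R^{d-1}S_{d-1}}{d}\,\Phi_3,
\end{equation}
where $S_{d-1}$ is the area of $\SSph^{d-1}$. We define the \emph{period} of the
flow to be $P=2\pi/\omega$ if $A$ has eigenvalues $\pm i\omega$ with $\omega>0$,
and $P=\infty$ otherwise. For $d=2$, the period is finite exactly when
$\det A>0$.

\begin{theorem}\label{thm:main}
Let $\Phi_3<\infty$ and $T>0$. Suppose that either
\begin{enumerate}
\item[(i)] $T<P$, or
\item[(ii)] $d=3$ and $f$ is a nonincreasing function of $|\ub|$.
\end{enumerate}
Then, as $m\to0$, the mechanical process $(\Qb_m,\Vb_m)$ converges in law in the
Skorokhod space $\D([0,T])$ to the solution of~\eqref{neld} with
coefficients~\eqref{coeff} and the same initial condition.
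\end{theorem}

Theorem~2.2 of~\cite{dlls} asserts this convergence for all traceless $A$ and
all $T$, assuming that $f$ is decreasing and has four moments.
Theorem~\ref{thm:main} contains that statement except when $d=2$, $\det A>0$
and $T\ge P$. The next result shows that none of these matrices can be included.

\begin{proposition}\label{prop:false}
Let $d=2$ and $\det A>0$, let $f$ be the standard Gaussian density, and let
$M,R>0$. There are $T$, $\lambda$ and an initial condition for which the
conclusion of Theorem~\ref{thm:main} fails.
\end{proposition}

We have thus determined exactly the flows for which the statement of DLLS is
true. We do not decide whether the limit holds for some particular parameter
values with $d=2$ and $T\ge P$.

\begin{remark}
The step of~\cite{dlls} that fails is Lemma~C.1, according to which an atom
never meets the particle again after a fast collision. Its proof controls the
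atom only while it is near the particle. If $d=2$ and $\det A>0$, then
$e^{PA}=I$ and $\Lambda_P=0$, so by~\eqref{free} every atom, however fast, is
back at its starting point after time $P$. If $d=3$ and $P<\infty$, the same is
true of the atoms whose relative velocity lies in the plane of rotation.
\end{remark}

\subsection{Relationship to earlier work}

The collision rate~\eqref{nu} and the expansion that produces $\gamma$ and
$\sigma$ are those of~\cite{dgl81,dlls}. Martingale methods have been applied to
smooth interactions by Kusuoka and Liang~\cite{kusu10} and by Bodineau and
Le~Bris~\cite{bodi26}, who also compare the motion with and without a given
atom. The monotonicity of a virial is a classical tool for counting hard sphere
collisions, see Vaserstein~\cite{vase79} and Illner~\cite{illn89}.
Lemma~\ref{lem:finite} is an argument of the type introduced by
Alexander~\cite{alex75}. Memory caused by closed orbits is well known for the
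Lorentz gas in a magnetic field~\cite{boby95,nota19}, and the
identity~\eqref{kohn} is a version of Kohn's observation~\cite{kohn61} on the
total momentum in such a field.

We use no result of~\cite{dgl81,dlls}. Apart from the area formula for Lipschitz
maps~\cite[Section~3.3]{evga92} and basic facts on weak convergence, we quote
the following three statements.
\begin{enumerate}
\item[(T1)] \emph{Mecke formula}~\cite[Theorem~4.1]{last17}. If $\mathcal N$ is
a Poisson field with $\sigma$-finite intensity $\mu$ and $F\ge0$ is measurable,
then
$\EE\sum_{z\in\mathcal N}F(z,\mathcal N)=\int\EE F(z,\mathcal N+\delta_z)\,\mu(dz)$.
\item[(T2)] \emph{Compensated sums}~\cite[Section~II.1d]{jaco03}. Let $N$ be a
marked point process whose compensator $\hat\nu$ is continuous in time, and let
$H$ be predictable with $\EE\int(|H|+|H|^2)\,d\hat\nu<\infty$. Then
$\int_{[0,t]}H\,d(N-\hat\nu)$ is a square integrable martingale with predictable
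bracket $\int_{[0,t]}H\otimes H\,d\hat\nu$.
\item[(T3)] \emph{Martingale central limit
theorem}~\cite[Theorem~7.1.4]{ethi86}. Let $\Ub_m$ be square integrable
martingales that start from zero and have continuous predictable brackets.
Suppose that, for each $t$, $\langle\Ub_m\rangle_t\to\sigma^2tI$ in probability
and $\EE\sup_{s\le t}|\Ub_m(s)-\Ub_m(s-)|^2\to0$. Then $\Ub_m$ converges in law
to $\sigma\Wb$.
\end{enumerate}

\appendix

\section{Convergence for small atom mass}\label{app:main}

In this section we prove Theorem~\ref{thm:main} in case (i), using the fact,
proved in Appendix~\ref{app:wellposed}, that a breakdown is unlikely. We drop
the index $m$ from the mechanical process and assume that $m\le\min(1,M/3)$, so
that $3/2\le\kappa<2$.

Fix $K>|\Qb(0)|+|\Vb(0)|$, let $\zeta$ be the time of the first breakdown, and
put
\[
\tau=\min\bigl(T,\ \zeta,\ \inf\{t:|\Qb(t)|+|\Vb(t)|\ge K\}\bigr).
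\]
Up to time $\tau$, the only atoms that matter are those whose free trajectory
meets the ball $|\qb|\le K+R$ during $[0,T]$. Their mean number is finite, by
Lemma~\ref{lem:flux} below applied to this fixed ball, so we are dealing with a
finite system. Constants, denoted by $C$ or implied by $O(\cdot)$, may depend on
$K$ but not on $m$.

\subsection{Rate of first collisions}

A \emph{contact} is a triple $\xi=(t,\nb,\wb)$ with $t\le\tau$. It describes a
possible atom at $\Qb(t)-R\nb$ with relative velocity $\wb$, and it lies on
exactly one free trajectory. We attach to it the quantities $a$, $c$ and $\pb$
of~\eqref{ac}--\eqref{coll}, computed with $\Vb(t-)$. (If this limit does not
exist, which can happen only at $t=\zeta$, we replace it by zero.) Note that
$|a|\le C$. The \emph{flux measure} on contacts is
\begin{equation}\label{nu}
d\nu=\lambda R^{d-1}\eps^{-1}\,|c|\,f(\ub)\,dt\,d\nb\,d\ub ,
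\end{equation}
and $\nu^+$ is its restriction to the \emph{incoming} contacts, those with
$c>0$. We identify a free trajectory $z$ with its initial state.

\begin{lemma}\label{lem:flux}
For any Lipschitz path $\Qb$ and any measurable $h\ge0$,
\[
\int\sum_{\xi\text{ on }z}h(\xi)\,\mu(dz)=\int h\,d\nu .
\]
\end{lemma}

\begin{proof}
Fix $\wb$. The trajectory through $(t,\nb,\wb)$ starts from
$\qb_0=e^{-tA}(\Qb(t)-R\nb-\Lambda_t\wb)$. We have
$\partial_t\qb_0=e^{-tA}(\Vb-A\qb-\wb)$ and $\det e^{-tA}=1$, so the map
$(t,\nb)\mapsto\qb_0$ has Jacobian $R^{d-1}|c|$. Apply the area formula and
integrate over $\wb$.
\end{proof}

In particular, $\mu$-almost no trajectory has a contact with $c=0$, or at a time
in a given countable set.

\begin{definition}
An incoming contact at time $t$ is \emph{fresh} if its free trajectory does not
meet the particle during $[0,t)$, and \emph{shadowed} otherwise. We write
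$\hat\nu$ for the restriction of $\nu$ to the fresh contacts.
\end{definition}

Let $N$ be the marked point process that records the first contact of each atom
of the bath. In its natural filtration, a predictable function $H(\xi)$ depends
only on $\xi$ and on the contacts recorded strictly before the time $t$ of
$\xi$. These contacts determine the motion on $[0,t)$. Hence $a$, $c$, $\pb$,
freshness and the condition $t\le\tau$ are predictable.

\begin{lemma}\label{lem:comp}
The compensator of $N$ is $\hat\nu$. That is,
$\EE\int H\,dN=\EE\int H\,d\hat\nu$ for every predictable $H\ge0$.
\end{lemma}

\begin{proof}
Adding an atom $z$ to the bath does not alter the motion before $z$ first
touches the particle. It therefore alters neither that first contact $\xi(z)$
nor the value $H(\xi(z))$. By (T1),
\[
\EE\int H\,dN=\EE\int H(\xi(z))\,\mu(dz),
\]
where on the right $\xi(z)$ is computed from the motion without $z$, and the
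integral runs over the trajectories that start outside the particle and meet it
by time $\tau$. Up to a null set, these are the trajectories that carry a fresh
contact, and that contact is $\xi(z)$. Lemma~\ref{lem:flux} concludes the proof.
The same argument shows that, almost surely, no two first contacts are
simultaneous.
\end{proof}

\subsection{Repeated collisions carry little momentum}

\begin{definition}
A \emph{flight} is a piece of a free trajectory that touches the particle at two
times $s<t\le\tau$ and lies outside it in between. Put $T_0=T$ if $T<P$, and
$T_0=P/2$ otherwise. A flight is \emph{short} if $t-s\le T_0$, and \emph{long}
otherwise.
\end{definition}

Every shadowed contact and every recollision is the end of a flight. In case
(i), all flights are short.

\begin{lemma}\label{lem:virial}
There is a constant $L$, independent of $m$, with the following properties.
\begin{enumerate}
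\item[(a)] At both ends of a short flight, $|c|\le L/2$.
\item[(b)] If $k\ge2$ successive collisions of one atom are joined by short
flights, then $c_1+\dots+c_k\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Lambda_t/t$ extends continuously to $t=0$. Its eigenvalues are
$\int_0^1e^{rt\theta}dr$, where $\theta$ runs over the eigenvalues of $A$, so it
is invertible for $0\le t<P$. Hence $\|\Lambda_r\Lambda_t^{-1}\|\le C$ for
$0<r\le t\le T_0$. On a short flight,~\eqref{free} gives
\[
\qb(s+r)=e^{rA}\qb(s)+\Lambda_r\Lambda_{t-s}^{-1}\bigl(\qb(t)-e^{(t-s)A}\qb(s)\bigr),
\]
so the flight stays in a fixed bounded set. There is thus a constant $b$ such
that $|\Vb-A\qb|\le b$ during all short flights, and $|a|\le b$ at all contacts.

Let $\xb=\Qb-\qb$, so that $\dot\xb=\Vb-A\qb-\wb$ and $\xb=R\nb$ at a contact.
Along a short flight,
\[
\frac{d}{dt}(\xb\cdot\wb)\le b|\wb|-|\wb|^2\le\frac{b^2}{4}.
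\]
The normals at the two ends therefore satisfy
\begin{equation}\label{virial}
\wb\cdot\nb_t\le\wb\cdot\nb_s+(t-s)\frac{b^2}{4R}.
\end{equation}
Put $b_1=Tb^2/(4R)$ and $L=4b+2b_1$. Since $|\xb|\ge R$ during the flight, with
equality at the ends, we have $\wb\cdot\nb_s\le b$ and $\wb\cdot\nb_t\ge-b$.
With~\eqref{virial}, this gives $|\wb\cdot\nb|\le b+b_1$ at both ends, which
proves (a).

For (b), note that $\wb\cdot\nb$ equals $c_j+a_j$ just before the $j$th
collision and drops by $\kappa c_j$ at that collision. Summing~\eqref{virial}
over the flights gives
\[
c_k+a_k\le c_1+a_1-\kappa(c_1+\dots+c_{k-1})+b_1 .
\]
Since $\kappa-1\ge1/2$, we get $\frac12(c_1+\dots+c_k)\le2b+b_1$.
\end{proof}

A collision turns the contact $(t,\nb,\wb)$ into $(t,\nb,\wb')$, and this
multiplies $c$ by $1-\kappa$. By (a), a collision that is followed by a short
flight has $c\le L$. In case (i), the set $\B=\{|c|\le L\}$ therefore has the
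following two properties.
\begin{enumerate}
\item[(B1)] It contains every shadowed contact, and every collision after which
the same atom touches the particle again by time $\tau$.
\item[(B2)] $\nu(\B\cap\{t\le s\})\le Cs/\eps$ for all $s$.
\end{enumerate}
Let $\Rb(t)$ be the momentum delivered by recollisions up to time $t$, and let
\[
\Sb(t)=\int_{[0,t]}\pb\,d(\nu^+-\hat\nu)
\]
be the momentum carried by the shadowed flux. An atom that recollides delivers
at most $2mL$ in all, and its first collision lies in $\B$. By
Lemma~\ref{lem:comp},
\begin{equation}\label{small}
\EE\sum_{\text{recollisions}}|\pb|\le2mL\,\EE\nu(\B)\le C\eps,
\qquad
\int|\pb|\,d(\nu^+-\hat\nu)\le2mL\,\nu(\B)\le C\eps .
\end{equation}
Since $|\pb|\le2mL$ on $\B$, it follows that, in probability,
\begin{equation}\label{memory}
\one_{\{\zeta>\tau\}}\sup_{t\le\tau}|\Rb(t)-\Sb(t)|\to0,
\qquad
\int|\pb|^2\,d(\nu^+-\hat\nu)\to0 .
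\end{equation}
The rest of the proof uses only (B1), (B2) and~\eqref{memory}.

\subsection{Drift and diffusion}

By (T2), $\Xb(t)=\int_{[0,t]}\pb\,d(N-\hat\nu)$ is a martingale. It is constant
after $\tau$. On the event $\{\zeta>\tau\}$, we have for $t\le\tau$
\begin{equation}\label{decomp}
M\Vb(t)=M\Vb(0)+\Xb(t)+\int_{[0,t]}\pb\,d\nu^++\Rb(t)-\Sb(t).
\end{equation}
Let $g_i(x)=\int(u_1-x)_+^i\,f(\ub)\,d\ub$. For bounded $x$, Taylor's formula
gives
\[
g_2(x)=\Phi_2-2x\Phi_1+O(x^2),\qquad g_3(x)=\Phi_3+O(|x|).
\]
We have $\eps c=\ub\cdot\nb-\eps a$ and
$a=(\Vb-A\Qb)\cdot\nb+R\,A\nb\cdot\nb$. Odd functions of $\nb$ integrate to
zero over the sphere, and $\int\nb\otimes\nb\,d\nb=S_{d-1}I/d$. Since
$\kappa=2+O(\eps^2)$, we obtain, uniformly in $t\le\tau$,
\begin{align}
\int_{[0,t]}\pb\,d\nu^+
&=\frac{\kappa\lambda R^{d-1}}{\eps}\int_0^t\!\!\int\nb\,g_2(\eps a)\,d\nb\,ds
=-\gamma\int_0^t(\Vb-A\Qb)\,ds+O(\eps),\label{drift}\\
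\int_{[0,t]}\pb\otimes\pb\,d\nu^+
&=\kappa^2\lambda R^{d-1}\int_0^t\!\!\int\nb\otimes\nb\,g_3(\eps a)\,d\nb\,ds
=\sigma^2tI+O(\eps).\label{diff}
\end{align}
By~\eqref{memory} and~\eqref{diff},
$\langle\Xb\rangle_t-\sigma^2(t\wedge\tau)I\to0$ in probability. The jumps of
$\Xb$ are small. Indeed, $|\pb|\le C\eps(1+|\ub|)$, so for any $\delta>0$
Lemma~\ref{lem:comp} gives
\[
\EE\sup_t|\Xb(t)-\Xb(t-)|^2\le\delta^2
+C\int_{C\eps(1+|\ub|)>\delta}(1+|\ub|)^3f(\ub)\,d\ub ,
\]
and the integral tends to zero because $\Phi_3<\infty$.

\subsection{Passage to the limit}

Take a Brownian motion $\Wb$ independent of the bath, and set
\[
\Ub_m(t)=\Xb(t)+\sigma\bigl(\Wb(t)-\Wb(t\wedge\tau)\bigr).
\]
By (T3), $\Ub_m$ converges in law to $\sigma\Wb$. For $\Ub\in\D([0,T])$, let
$\Psi(\Ub)$ be the solution of the linear system
\[
\Qb(t)=\Qb(0)+\int_0^t\Vb\,ds,\qquad
M\Vb(t)=M\Vb(0)-\gamma\int_0^t(\Vb-A\Qb)\,ds+\Ub(t).
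\]
By Gronwall's inequality, $\Psi$ is Lipschitz for the uniform norm. It is
therefore continuous in $\D([0,T])$ at every continuous path, and
$\Psi(\sigma\Wb)$ is the solution of~\eqref{neld}.

By~\eqref{memory}, \eqref{decomp} and~\eqref{drift}, there is a process $\Eb_m$,
constant after $\tau$ and tending uniformly to zero in probability, such that on
$\{\zeta>\tau\}$ the mechanical process equals $Z_m=\Psi(\Ub_m+\Eb_m)$ up to
time $\tau$. The process $Z_m$ converges in law to $\Psi(\sigma\Wb)$. Write
$\|(\Qb,\Vb)\|=\sup_{[0,T]}(|\Qb|+|\Vb|)$. If $\zeta>\tau$ and $\|Z_m\|<K$, then
$\tau=T$. Since $\PP(\zeta>\tau)\to1$ by Lemma~\ref{lem:break} below,
\[
\limsup_{m\to0}\PP\bigl((\Qb_m,\Vb_m)\ne Z_m\bigr)
\le\PP\bigl(\|\Psi(\sigma\Wb)\|\ge K\bigr).
\]
Letting $K\to\infty$ proves Theorem~\ref{thm:main} in case (i). \qed

\section{The motion is unlikely to break down}\label{app:wellposed}

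In this section we show that $\PP(\zeta>\tau)\to1$. A volume argument treats
almost every initial state. The initial velocity of the particle is fixed,
however, and we use the first collision to randomize it.

\begin{lemma}\label{lem:finite}
For the particle and finitely many atoms, the motion is defined for all times
for Lebesgue almost every initial state, and it preserves Lebesgue measure.
\end{lemma}

\begin{proof}
Between collisions, the vector field is divergence free. At a collision, the
velocities undergo a linear involution that reverses $(\vb-\Vb)\cdot\nb$, so the
flux of volume through the boundary $|\qb-\Qb|=R$ is preserved. Hence, on the
states with no breakdown in $[0,t]$, the flow $\varphi_t$ preserves Lebesgue
measure. It is injective there, since the motion can be run backward.

The kinetic energy is conserved by collisions and grows at most like
$e^{2\|A\|t}$ between them. States starting in a bounded set $B$ thus remain in
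a bounded set $B'$ until time $T\wedge\zeta$. A state of $B'$ that leads to a
collision within time $h$ has an atom within distance $Ch$ of the particle, so
these states have measure at most $Ch$. (Here $C$ may depend on $B$ and $m$.)
Divide $[0,T]$ into intervals of length $h$. By the invariance of the measure,
the number of intervals containing a collision has integral at most $CT$ over
$B$. Letting $h\to0$, Fatou's lemma shows that collisions accumulate only for a
null set of initial states.

Grazing and double contacts lie on submanifolds of codimension two. The states
that reach them without colliding therefore form a null set. If such a contact
occurs after finitely many collisions, then $\varphi_t$ maps the initial state
into this null set for some rational $t$. This too happens only on a null set.
\end{proof}

The equations $\dot\qb=\vb$, $\dot\vb=A\vb$ and the collision rule are invariant
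under a common translation of all positions. The lemma therefore also holds for
almost every value of $\Vb$ and of the pairs $(\qb_i-\Qb,\vb_i)$, whatever the
value of $\Qb$.

\begin{lemma}\label{lem:break}
Suppose that a set of contacts $\B$ satisfies \textup{(B1)} and \textup{(B2)}.
Then $\PP(\zeta>\tau)\to1$ as $m\to0$.
\end{lemma}

\begin{proof}
Until the first collision, the particle follows a deterministic line. By
Lemma~\ref{lem:flux}, the first contacts of the atoms with a ball moving on this
line form a Poisson process with intensity $\hat\nu$. On the time interval
$[0,\eps^{3/2}]$, the set $\B$ has mass $O(\eps^{1/2})$. The incoming contacts
outside $\B$ are all fresh, and their mass is of order $\eps^{-1/2}$. With
probability tending to one, there is thus a first collision at a time
$t_1\le\eps^{3/2}$, and it lies outside $\B$. By (B1), the atom involved does
not touch the particle again by time $\tau$. On this event, a breakdown at time
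$\tau$ is also a breakdown of the system from which that atom is deleted at
time $t_1$.

The reduced system almost surely never breaks down. To see this, condition on
the number of relevant atoms. They are then independent with absolutely
continuous laws, and by symmetry we may restrict to the event that atom $1$
collides first. Its contact has a density by Lemma~\ref{lem:flux}. So has
$\Vb(t_1)=\Vb(0)+m\kappa c\,\nb/M$, since $(c,\nb)$ are polar coordinates. Given
atom $1$, the pairs $(\qb_i-\Qb,\vb_i)$ of the other atoms at time $t_1$ are
invertible affine images of their initial states. These pairs and $\Vb(t_1)$
therefore have a joint density, and Lemma~\ref{lem:finite} applies.
\end{proof}

\section{Returning atoms exert no net force in three dimensions}\label{app:three}

In this section we prove Theorem~\ref{thm:main} in the remaining case, where
$d=3$, $T\ge P$ and $f(\ub)=F(|\ub|)$ with $F$ nonincreasing. We have to
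establish (B1), (B2) and~\eqref{memory} in the presence of long flights. The
terms $\Rb$ and $\Sb$ no longer need to be small separately. They cancel,
because the scattered atoms refill the shadow of the particle.

\subsection{Few atoms can return}

Since $\tr A=0$, the third eigenvalue of $A$ is zero. Let $\lb$ be a unit vector
with $A^T\lb=0$. Along a free trajectory, $\lb\cdot\qb$ has the constant
derivative $\lb\cdot\wb$, so $|\lb\cdot\wb|\le4(K+R)/P$ on a long flight. We
enlarge $L$ so that it exceeds this bound, and we call $\wb$ \emph{flat} if
$|\lb\cdot\wb|\le L$. The set
\[
\B=\{|c|\le L\}\cup\{\wb\text{ is flat}\}\cup\{\wb'\text{ is flat}\}
\]
then satisfies (B1).

Each of the three conditions implies $|\eb\cdot\wb|\le C$, where $\eb$ is $\nb$,
$\lb$ or $\lb-\kappa(\lb\cdot\nb)\nb$, and $|\eb|\ge1/2$. Such a slab covers a
fraction at most $C/(1+r)$ of the sphere $|\wb|=r$. Hence, for fixed $(t,\nb)$
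and any $\psi\ge0$,
\begin{equation}\label{slab}
\int_\B(1+|\wb|)\,\psi(|\ub|)\,d\ub\le C\int_{\RR^3}\psi(|\ub|)\,d\ub .
\end{equation}
Since $|c|\le C(1+|\wb|)$ and $|\pb|\le Cm(1+|\wb|)$, this gives (B2), as well
as
\begin{equation}\label{slow}
\int_\B|\pb|^2\,d\nu\le C\eps,\qquad
\int_{|c|\le L}(1+|\wb|)\,d\nu\le C/\eps .
\end{equation}
The first bound proves the second half of~\eqref{memory}. For $\eta,\delta>0$,
we also have
\begin{equation}\label{twice}
\nu\bigl(\wb\text{ is flat},\ |\ub|\ge\eta/3,\
|(\ub\cdot\nb)(\lb\cdot\nb)|\le\delta\bigr)
\le C_\eta\bigl(1+\sqrt\delta/\eps\bigr).
\end{equation}
Indeed, the normals with $|\lb\cdot\nb|\le\sqrt\delta$ have area
$O(\sqrt\delta)$, and we apply~\eqref{slab} to them. For the other normals,
$|c|\le C+\sqrt\delta/\eps$, while by~\eqref{slab} the flat velocities with
$|\ub|\ge\eta/3$ have $f$-measure at most $C\eps/\eta$.

\subsection{Scattered atoms refill the shadow}

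Fix a small $\eta>0$, and let $\OO$ be the set of contacts with $c<-L/2$, $\wb$
flat and $\eta\le|\ub|\le1/\eta$. By Lemma~\ref{lem:virial}, a flight that
starts in $\OO$ is long. Let $N'$ count the contacts $(t,\nb,\wb')\in\OO$ that
are produced by first collisions. Both $\nu(\OO)$ and $\EE N'(\OO)$ are at most
$C/\eps$.

Let $\phi(\nb,\ub)$ be a continuous function. For $\xi\in\OO$, we define
$H_t\phi(\xi)$ to be the value of $\phi$ at the next contact on the free
trajectory of $\xi$ if that contact occurs by time $t\wedge\tau$, and zero
otherwise.

\begin{lemma}\label{lem:refill}
As $m\to0$, $\ \eps\sup_{t\le T}\bigl|\int_\OO H_t\phi\,d(N'-\nu)\bigr|\to0$ in
probability.
\end{lemma}

\begin{proof}
The function $H_t\phi$ depends on the future of the particle. We first treat
functions that do not, and then approximate $H_t\phi$ by finitely many of them.

\emph{Step 1.} Let $h$ be a deterministic function of the time and the free
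trajectory of a contact, with $|h|\le1$. We claim that, uniformly in $h$,
\begin{equation}\label{lln}
\EE\Bigl|\int_\OO h\,d(N'-\nu)\Bigr|=o(1/\eps).
\end{equation}
We have $\int_\OO h\,dN'=\int\tilde h\,dN$, where
$\tilde h(t,\nb,\wb)=(h\one_\OO)(t,\nb,\wb')$ is predictable and supported in
$\B$. By (T2), $\int\tilde h\,d(N-\hat\nu)$ has variance $O(1/\eps)$. A shadowed
contact with $\tilde h\ne0$ has $|\ub|\ge\eta/3$ for small $\eps$. Either it has
$c\le L$, or both $\wb$ and $\wb'$ are flat, in which case
$|c\,\lb\cdot\nb|\le2L$. By~\eqref{slow} and~\eqref{twice}, these contacts have
mass $o(1/\eps)$. We may thus replace $\hat\nu$ by $\nu^+$.

The map $\wb\mapsto\wb'$ multiplies both $|c|$ and volume by $\kappa-1$, and it
changes $|\ub|$ by at most $C_\eta\eps$ when the image lies in $\OO$. On $\OO$,
the image of $\nu^+$ is therefore $\nu$ with $F(|\ub|)$ replaced by
$(\kappa-1)^{-2}F(|\ub|+r)$, where $|r|\le C_\eta\eps$. By~\eqref{slab}, the two
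measures differ in total variation by at most
\[
\frac C\eps\int_{\eta\le|\ub|\le1/\eta}\ \sup_{|r|\le C_\eta\eps}
\bigl|(\kappa-1)^{-2}F(|\ub|+r)-F(|\ub|)\bigr|\,d\ub .
\]
This is $o(1/\eps)$, because the monotone function $F$ is locally bounded and
almost everywhere continuous on $(0,\infty)$. This proves~\eqref{lln}.

\emph{Step 2.} Fix a small $\delta>0$, and extend $\Qb$ as a constant after
$\tau$. By the Arzel\`a--Ascoli theorem, there is a finite family of pairs
$(\yb,s)$, independent of $m$, with the following property. Each $\yb$ is a
$K$-Lipschitz path bounded by $K$, and for every $t$ some pair satisfies
$\sup|\Qb-\yb|\le\delta^3$ and $|t\wedge\tau-s|\le\delta^3$. For this pair, the
closed ball $B$ with center $\yb(\cdot)$ and radius $R+\delta^3$ contains the
particle.

For small $\eps$, a trajectory with a contact in $\OO$ at time $t_0$ is outside
$B$ at time $t_0+P/2$, because $\Lambda_{P/2}$ is invertible and
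$|\wb|\ge\eta/\eps$. Let $h$ be the value of $\phi$ at its next entrance into
$B$, with $\nb$ the inward normal of $B$, if this entrance occurs by time $s$.
Let $h=0$ otherwise. Let $E$ be the set of trajectories with $\wb$ flat and
$\eta\le|\ub|\le1/\eta$ that touch $\partial B$ either with
$|\ub\cdot\nb|\le\delta|\ub|$ or at a time within $2\delta^3$ of $s$.
Lemma~\ref{lem:flux} for the ball $B$, together with~\eqref{slab}, gives
$\mu(E)\le C_\eta(1+\delta/\eps)$. Two contacts in $\OO$ on the same trajectory
are at least $P/2$ apart, so
\begin{equation}\label{Esmall}
\nu(\OO\cap E)\le C_\eta(1+\delta/\eps).
\end{equation}

Consider a contact in $\OO$ whose trajectory is not in $E$. If there is no such
entrance by time $s$, there is none by time $t\wedge\tau$, and $H_t\phi=h=0$.
Otherwise the entrance occurs before $s-2\delta^3$, with
$\ub\cdot\nb>\delta|\ub|$. During the following time $R\delta/|\wb|=O(\eps)$,
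the trajectory moves relative to $\yb$ by $R\delta\,\ub/|\ub|+O(\eps)$. Its
squared distance to $\yb$ is then at most
\[
(R+\delta^3)^2-R^2\delta^2+O(\eps)<(R-\delta^3)^2,
\]
provided that $\delta$ and then $\eps$ are small. So it has met the particle,
before time $t\wedge\tau$ and with normal $\nb+O(\delta)$. In all cases we have,
on $\OO$,
\[
|H_t\phi-h|\le\rho(\delta)+C_{\eta,\phi}\one_E ,
\]
where $\rho(\delta)\to0$ as $\delta\to0$ by the continuity of $\phi$.

We apply~\eqref{lln} to the constant $1$ and to the finitely many functions $h$
and $\one_E$. By~\eqref{Esmall}, the quantity in the lemma is at most
$C_{\eta,\phi}(\rho(\delta)+\delta)$ plus a term that tends to zero in
probability. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Cancellation of the memory terms}

We now prove the first half of~\eqref{memory}, working on $\{\zeta>\tau\}$. Put
\[
r(\eta)=\int_{|\ub|\notin[3\eta,\,1/(2\eta)]}|\ub|f(\ub)\,d\ub ,
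\]
which tends to zero with $\eta$.

We begin with $\Sb$. The shadowed contacts are, up to a null set, the ends of
flights. By Lemma~\ref{lem:flux}, the map from the start of a flight to its end
preserves $\nu$. A flight that starts outside $\OO$ either starts with
$|c|\le L/2$, or has $\wb$ flat and $|\ub|\notin[\eta,1/\eta]$.
By~\eqref{slab} and~\eqref{slow}, such flights contribute at most
$C(\eps+r(\eta))$ to $\Sb$.

We turn to $\Rb$. By~\eqref{coll}, a collision satisfies
$\frac12|\wb|-C\le|\wb'|\le|\wb|+C$. The collisions of an atom fall into at most
$1+2T/P$ groups separated by long flights, and Lemma~\ref{lem:virial}(b) applies
to each group with more than one collision. An atom thus delivers at most
$Cm(1+|\wb|)$ in all, where $\wb$ is taken at its first collision. If the atom
recollides and is not counted by $N'$, then for small $\eps$ its first collision
either has $c\le L$, or lies in $\B$ with $|\ub|\notin[3\eta,1/(2\eta)]$. By
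Lemma~\ref{lem:comp}, \eqref{slab} and~\eqref{slow}, such atoms contribute at
most $C(\eps+r(\eta))$ to $\Rb$ in mean.

At the end of a flight that starts in $\OO$, we have
$\pb=\eps\phi(\nb,\ub)+O(\eps^2)$ with $\phi=2(\ub\cdot\nb)\nb$. By
Lemma~\ref{lem:refill}, the second collisions of the atoms counted by $N'$
cancel the remaining part of $\Sb$, up to an error that tends uniformly to zero
in probability.

Finally, suppose that one of these atoms collides a third time. At its second
collision, either $c\le L$ or both $\wb$ and $\wb'$ are flat, so that
$|(\ub\cdot\nb)(\lb\cdot\nb)|\le C\eps$. Apply Lemma~\ref{lem:refill} to a
function $\phi$ with values in $[0,1]$ that equals one where
$|(\ub\cdot\nb)(\lb\cdot\nb)|\le\delta/2$ and vanishes where this quantity
exceeds $\delta$. By~\eqref{twice}, and since $\delta$ is arbitrary, the number
of these atoms is $o(1/\eps)$ in probability. Each delivers at most
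$C_\eta\eps$, so their contribution vanishes.

Letting $m\to0$ and then $\eta\to0$ proves~\eqref{memory}, and completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Returning atoms destroy the limit in two dimensions}\label{app:two}

In this section we prove Proposition~\ref{prop:false}. The same atoms visit the
particle in every period, so a certain momentum integral stays bounded as the
number of periods grows. Under~\eqref{neld}, the same integral grows like a
random walk.

We take $T=kP$ with $k$ an integer, $\lambda\le1$, and $m\le\min(\lambda,M/3)$.
Constants $C$ do not depend on $k$, $\lambda$ or $m$. Let
\[
D=\{|\Qb|<1,\ |\Vb|<\lambda^{1/4}\}.
\]
We say that the system \emph{survives} as long as $(\Qb,\Vb)\in D$ and there is
no breakdown. Every free trajectory is $P$-periodic. Let $\mathcal A$ be the set
of atom states whose free trajectory meets the disk $|\qb|\le R+1$. While the
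system survives, atoms outside $\mathcal A$ never touch the particle, and atoms
in $\mathcal A$ stay in $\mathcal A$. We keep only the latter, which are finite
in number. Let $G$ be the law of the initial state when $(\Qb(0),\Vb(0))$ is
uniform in $D$.

\subsection{A momentum identity}

Let $\Pib=m\sum_i\vb_i$. The vector $e^{-tA}\vb_i$ is constant between
collisions, and collisions conserve momentum. Since $e^{-TA}=I$, survival up to
time $T$ implies
\begin{equation}\label{kohn}
\Yb:=\int_0^Te^{-tA}M\,d\Vb(t)=\Pib(0)-\Pib(T).
\end{equation}
The matrices $e^{tA}$ are bounded, so $|\vb|\le C(1+|\wb|)$ on $\mathcal A$.
Lemma~\ref{lem:flux}, applied to the disk $|\qb|\le R+1$ over one period, gives
$m^2\int_{\mathcal A}|\vb|^2d\mu\le C\lambda$. By the symmetry
$(\qb,\vb)\mapsto(-\qb,-\vb)$ we have $\int_{\mathcal A}\vb\,d\mu=0$, and
deleting the atoms under the particle shifts the mean of $\Pib$ by
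$O(\lambda\eps)$. Hence
\begin{equation}\label{Pi}
\EE_G|\Pib|^2\le C\lambda .
\end{equation}

\subsection{A dilute bath is nearly stationary}

For a given number of atoms, the density of $G$ is a constant multiple of
$e^{-\mathcal H}$, where $\mathcal H=\frac12\sum_i|\ub_i|^2$. The quantity
$\mathcal H$ is constant between collisions. By~\eqref{coll}, a collision
changes it by $-a|\pb|-|\pb|^2/(2M)$.

We estimate the change $\Delta\mathcal H$ over $[0,P/2]$ by the results of
Appendix~\ref{app:main}, with $K=2$ and final time $P/2$. We have
$\int a\,d\nb=\pi R\tr A=0$, so the expansions in~\eqref{drift}
and~\eqref{diff} give
\[
\Bigl|\int a|\pb|\,d\nu^+\Bigr|\le C\lambda,\qquad
\int|\pb|^2\,d\nu^+\le C\lambda .
\]
By~\eqref{small}, recollisions and shadowed contacts contribute $O(\eps)$ in
mean. Using (T2), we obtain
$\EE_G(|\Delta\mathcal H|;\text{survival})\le C\sqrt\lambda$. Survival with
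$|\Delta\mathcal H|>\lambda^{1/4}$ thus has probability at most
$C\lambda^{1/4}$. The flow $\varphi_{P/2}$ preserves Lebesgue measure, by
Lemma~\ref{lem:finite}. For any measurable set of states $\Gamma$, we deduce
\[
G\bigl(\text{survival to }P/2,\ \varphi_{P/2}\in\Gamma\bigr)
\le e^{\lambda^{1/4}}G(\Gamma)+C\lambda^{1/4}
\le G(\Gamma)+C\lambda^{1/4}.
\]
We iterate this inequality $2k$ times and use~\eqref{kohn} and~\eqref{Pi}. For
all $x>0$,
\begin{equation}\label{bounded}
G\bigl(\text{survival to }T,\ |\Yb|>x\sqrt\lambda\bigr)
\le Cx^{-2}+Ck\lambda^{1/4}.
\end{equation}

\subsection{Comparison with the Langevin dynamics}

Now let $(\Qb,\Vb)$ solve~\eqref{neld}, with initial condition uniform in $D$.
By~\eqref{coeff}, $\gamma=\lambda\gamma_1$ and $\sigma=\sqrt\lambda\,\sigma_1$
with $\gamma_1$ and $\sigma_1$ fixed. As $\lambda\to0$ with $k$ fixed, we have
\[
M(\Vb(t)-\Vb(0))=\sqrt\lambda\,\sigma_1\Wb(t)+O(\lambda)
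\]
in probability, uniformly on $[0,T]$. So $\Vb$ moves by $O(\lambda^{1/2})$ and
$\Qb$ by $O(\lambda^{1/4})$, and the path stays in $D$ with probability tending
to one. Moreover, $\Yb/\sqrt\lambda$ tends to
$\sigma_1\int_0^{kP}e^{-tA}d\Wb$. This is a centered Gaussian vector with
covariance $k\Sigma$, where $\Sigma$ is a fixed positive definite matrix.

Let $\mathcal E$ be the set of paths whose range has closure in $D$ and for
which $|\Yb|>x\sqrt\lambda$. An integration by parts shows that $\Yb$ is a
continuous function of the path, so $\mathcal E$ is open in $\D([0,T])$. Choose
$x$ large, then $k$ large, and then $\lambda$ small. The Langevin dynamics then
gives $\mathcal E$ probability at least $2/3$. By~\eqref{bounded}, the
mechanical process gives it probability at most $1/3$ for all small $m$. If the
conclusion of Theorem~\ref{thm:main} held for every initial condition in $D$,
the portmanteau theorem and Fatou's lemma would give $2/3\le1/3$. This proves
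Proposition~\ref{prop:false}. \qed

\end{document}
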